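\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[The Lyapunov spectrum at the first bifurcation]
{The Lyapunov spectrum of H\'enon-like maps\\ at the first bifurcation:\\
a proof without critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi expressed the Lyapunov spectrum of a strongly dissipative H\'enon-like
map at its first bifurcation through the entropies and exponents of invariant
measures. We give a short proof of this formula on the whole domain of the
spectrum, endpoints included. It rests on a one-step expansion estimate, a crude
distortion bound and a count of words. It uses no critical points, binding
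periods, stable foliations or Pesin theory. We also recover his results on the
domain and the shape of the spectrum and on the set of irregular points.
\end{abstract}

\maketitle

\section{Introduction}

Different orbits of a chaotic system expand tangent vectors at different rates,
and the Lyapunov spectrum records the Hausdorff dimension of the set on which
each rate occurs. For conformal expanding maps and hyperbolic surface
diffeomorphisms it can be computed from invariant measures \cite{FLW,Wei}. The
same is true of many one-dimensional maps with critical points, see for example
\cite{GPR}. Takahasi \cite{Tak} obtained such a result for surface
diffeomorphisms with a tangency inside the limit set. The purpose of this paper
is to give a simpler proof of his theorems.

The setting is that of \cite{Tak}. Consider diffeomorphisms of the plane
\[
f_a(x,y)=(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1,
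\]
where $\Phi$ is continuous, and $C^2$ in $(a,x,y)$ with bounds independent of
$b$. It is also assumed that, for $a$ near $2$ and small $b$,
\begin{equation}\label{jac}
\|D\log|\det Df_a|\|\ \text{ is uniformly bounded.}
\end{equation}
There is a \emph{first bifurcation parameter} $a^*=a^*(b)$, which tends to $2$
as $b\to0$, such that the non wandering set is a hyperbolic horseshoe for
$a>a^*$ and contains one orbit of quadratic tangency for $a=a^*$
\cite{BedSmi,CLR08}. We fix a sufficiently small $b$, put $f=f_{a^*}$, and write
$\Omega$ for the non wandering set of $f$. The fixed saddles near $(1/2,0)$ and
$(-1,0)$ are called $P$ and $Q$. We put $W^u=W^u(Q)$ if $\det Df>0$ and
$W^u=W^u(P)$ if $\det Df<0$. The curve $W^u$ is tangent to $W^s(Q)$ at a point
$\zeta_0\in\Omega$ near the origin.

Each $z\in\Omega$ has a unique direction $E^u_z$ that is exponentially
contracted in backward time, and it depends measurably on $z$
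\cite[Proposition 4.1]{ST1}. Put $J^u(z)=\|D_zf|E^u_z\|$. Let
$\underline\lambda^u(z)$ and $\bar\lambda^u(z)$ be the lower and upper limits of
$\frac1n\log\|D_zf^n|E^u_z\|$, and write $\lambda^u(z)$ when they agree. The
slice $\Omega^u=\Omega\cap W^u$ splits into the level sets and the irregular set
\[
\Omega^u(\beta)=\{z\in\Omega^u\colon\lambda^u(z)=\beta\},\qquad
\hat\Omega^u=\{z\in\Omega^u\colon\underline\lambda^u(z)<\bar\lambda^u(z)\}.
\]
Let $\mathcal M(f)$ be the set of invariant Borel probability measures. For
$\mu\in\mathcal M(f)$ let $h(\mu)$ be its entropy, and put
$\lambda^u(\mu)=\int\log J^u\,d\mu$. The numbers $\lambda^u(\mu)$ fill an
interval. Its closure is denoted by $I=[\lambda^u_m,\lambda^u_M]$, and
$\lambda^u_m>0$ by \cite{CLR08}. The four theorems below are due to Takahasi
\cite{Tak}.

\begin{theorema}
The set of $\beta$ with $\Omega^u(\beta)\ne\emptyset$ is
$\{\lambda^u(\zeta_0)\}\cup I$.
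\end{theorema}

Let $\dim_H^u$ be Hausdorff dimension with respect to arc length on $W^u$. The
\emph{Lyapunov spectrum} is the function $L^u(\beta)=\dim_H^u\Omega^u(\beta)$.
The main result is the following formula.

\begin{theoremb}
For every $\beta\in I$,
\[
L^u(\beta)=\lim_{\varepsilon\to0}\sup\left\{\frac{h(\mu)}{\lambda^u(\mu)}\colon
\mu\in\mathcal M(f),\ |\lambda^u(\mu)-\beta|<\varepsilon\right\}.
\]
\end{theoremb}

The other two theorems refer to the pressure
$P(t)=\sup_\mu(h(\mu)-t\lambda^u(\mu))$ and to its unique zero $t^u\in(0,1)$.
For these two theorems only, we use the following results of Senti and Takahasi,
as is done in \cite{Tak}:
\begin{itemize}
\item[(T1)] $E^u$ is continuous on $\Omega\setminus\{Q\}$, and $h$ is upper
semi-continuous on $\mathcal M(f)$ \cite[Proposition 4.1, Corollary 3.2]{ST1};
\item[(T2)] exactly one measure, denoted by $\mu_{t^u}$, satisfies
$h(\mu)=t^u\lambda^u(\mu)$ \cite[Theorem A]{ST2};
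\item[(T3)] $\dim_H^u\Omega^u=t^u$ \cite[Theorem B]{ST2}.
\end{itemize}

\begin{theoremc}
Put $\beta_*=\lambda^u(\mu_{t^u})$. On $I$, the function $L^u$
\begin{itemize}
\item[(a)] is continuous;
\item[(b)] increases strictly on $[\lambda^u_m,\beta_*]$ and decreases strictly
on $[\beta_*,\lambda^u_M]$;
\item[(c)] is positive at every interior point;
\item[(d)] takes the value $t^u$ at $\beta_*$ and nowhere else.
\end{itemize}
\end{theoremc}

\begin{theoremd}
The irregular set has full dimension: $\dim_H^u\hat\Omega^u=t^u$.
\end{theoremd}

The difficulty is that $\log J^u$ is discontinuous at $Q$. The expansion gained
during a long passage near $Q$ depends strongly on the past of the orbit, so
that orbits with the same itinerary can have very different derivatives. In
\cite{Tak} this is handled by critical points in the style of \cite{BC}, a slow
recurrence condition, and long stable leaves. The lower bound for $L^u$ then
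uses Katok's horseshoes, Katok's closing lemma and the entropy density of
ergodic measures. The upper bound uses a separate construction with weighted
periodic orbits. We replace all of this by three steps.

\begin{itemize}
\item After four stable curves are straightened, the metric $|dx|/\sqrt{1-x^2}$
is expanded at every single iterate, however close the orbit comes to the
tangency (Sect.\ref{s:exp}).
\item Along any itinerary, the logarithmic distortion is at most a constant
times the longest return time (Sect.\ref{s:dist}). This suffices, because an
orbit that has an exponent different from that of $Q$ has sublinear return
times. The orbits with the exponent of $Q$ form a set of dimension zero.
\item We count the words along which \emph{all} admissible vectors grow at a
rate close to $\beta$. Such words can be concatenated freely, so their growth
rate $s(\beta)$ is concave. Both sides of the formula in Theorem B equal
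$s(\beta)/\beta$.
\end{itemize}

For Theorems A and B we take from the literature only the shape of the rectangle
containing $\Omega$ (Sect.\ref{s:rect}) and textbook results. None of our
estimates uses \eqref{jac}.

Several ingredients have a history. The return map is that of \cite{ST2}, where
its expansion is obtained by a binding argument, and Lemma \ref{curves} is a
variant of the area argument in \cite[Lemma 2.2]{ST1}. The metric comes from the
Ulam--von Neumann conjugacy between $1-2x^2$ and the tent map. Cone fields
adapted to an orbit of tangency appear in \cite{CLR06}, and the curvature
recursion in Lemma \ref{markov} is standard for H\'enon-like maps. Defining an
entropy by counting, and proving concavity by concatenation, is an old idea of
statistical mechanics \cite{Lan}. It was combined with Moran sets in
\cite{FFW,FLW} to treat continuous potentials. Constructions like that of
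Sect.\ref{s:moran} also occur in \cite{BarSch,Chu,Tak}, and our proof of Theorem
C(d) follows the outline in \cite{Tak}.

Sect.2 contains the estimates and the counting argument. The theorems are
deduced in Sect.3.

\section{Preliminaries}

\subsection{Coordinates and constants}
As $b\to0$, the map $f$ tends in $C^2$ to $(x,y)\mapsto(1-2x^2,0)$, whose local
stable manifolds are vertical. The stable manifold theorem, with continuous
dependence on the map, does not require invertibility (see \cite[Appendix 1]{PT}
and \cite[Sect.2]{CLR08}). Hence the local stable manifolds of $Q$ and $P$, and
their preimages near $x=1$ and $x=-1/2$, are graphs $x=c+\psi_c(y)$,
$c\in\{\pm1,\pm1/2\}$, over a fixed interval $|y|\le y_*<1/2$, and $\psi_c\to0$
in $C^2$. Let $p_c$ be the Lagrange polynomials of these four nodes. We
conjugate $f$ by $(x,y)\mapsto(x+\sum_cp_c(x)\psi_c(y),y)$, which is $C^2$-close
to the identity. On $D=[-1,1]\times[-y_*,y_*]$ we then have $f=(F,G)$ with
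\begin{equation}\label{normal}
F(\pm1,y)=-1,\qquad F(\pm1/2,y)=1/2.
\end{equation}
The segments $x=\pm1$ lie in $W^s(Q)$, and the segments $x=\pm1/2$ lie in
$W^s(P)$. The functions $F-(1-2x^2)$ and $G$, and their partial derivatives up
to order two, are bounded by a number $\delta$ that tends to $0$ with $b$.
Constants implied by $O(\cdot)$ are absolute, while $C$ denotes constants that
may depend on $f$.

We use the maximum norm $|\cdot|$ and measure the length of a graph over the
$x$-axis by its projection. These changes of coordinates and norm affect neither
exponents nor dimensions. On $D$ we have $|Df|\le5$ and $|\det Df|\le1/2$. For a
vector $v=(\xi,\eta)$ at $z=(x,y)$ we write
\[
z_j=(x_j,y_j)=f^jz,\qquad v_j=(\xi_j,\eta_j)=D_zf^jv.
\]
Both $1+F-2(1-x^2)$ and $F_y$ vanish on $x=\pm1$, so
\begin{equation}\label{edge}
1+F=(2+O(\delta))(1-x^2),\qquad |F_y|\le\delta(1-|x|)\qquad\text{on }D.
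\end{equation}
In particular $D_Qf$ is triangular, and the Dirac measure $\delta_Q$ has
exponent
\[
\chi:=\lambda^u(\delta_Q)=\log F_x(Q)=\log4+O(\delta).
\]

\subsection{The non wandering set}\label{s:rect}
We recall the configuration of the invariant manifolds at $a^*$; see
\cite[Sect.2]{CLR08}, \cite[Sect.2.1]{ST1}, \cite[Sect.3.2]{ST2} and
\cite[Lemma 3.2]{Tak13}. There is a compact region $R\subset D$, bounded by two
arcs of $W^u$ and two segments in $x=\pm1$, such that:
\begin{itemize}
\item[(R1)] $\Omega=\bigcap_{n\in\mathbb Z}f^nR$, and $fz\in R$ whenever
$z\in R$ and $F(z)\le1$;
\item[(R2)] $\Theta=R\cap\{|x|\le1/2\}$ is the region between two disjoint
graphs over $[-1/2,1/2]$ whose first and second derivatives are bounded by $1$;
\item[(R3)] $\Theta\cap\{F=1\}$ is a simple arc that has both ends on one of
these graphs and touches the other at $\zeta_0$;
\item[(R4)] one of the two arcs of $W^u$ contains the saddle of $W^u$ and is
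mapped into itself by $f^{-1}$.
\end{itemize}
Let $\gamma^u$ be the part of the arc in (R4) that lies in $\Theta$. Its
backward iterates stay in $R$. Moreover, \emph{$\gamma^u$ meets every orbit in
$\Omega^u\setminus\{Q\}$}. Indeed, if the saddle is $P$, then $\gamma^u$ ends at
$P$ and $f$ exchanges the two branches of $W^u$. If the saddle is $Q$, then by
\eqref{normal} $\gamma^u$ is a fundamental domain of the branch that enters $R$,
and the other branch misses $\Omega$ by (R1).

\subsection{Expansion in one step}\label{s:exp}
Let $\Gamma$ be the set of graphs, contained in $\Theta$, of functions $\phi$ on
$[-1/2,1/2]$ such that $|\phi'|\le1$ and $\phi'$ is $1$-Lipschitz. This set is
convex and $C^1$-compact. By (R2) it contains $\gamma^u$, and its members cover
$\Theta$. The uniform distance between two members is written
$\|\gamma-\gamma'\|$ and is at most $1$. A unit vector tangent to a member of
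$\Gamma$ is called \emph{admissible}.

For $\gamma\in\Gamma$ put $g(t)=F(t,\phi(t))$. Then $g(\pm1/2)=1/2$ and
$g''=-4+O(\delta)$ almost everywhere. The point $\zeta_0$ cuts the arc in (R3)
into two halves, and $\gamma$ meets both. Hence $\max g\ge1$, and by strict
concavity $\max g>1$ if $\zeta_0\notin\gamma$. Integrating $(g'^2)'=2g'g''$ from
the maximum point gives
\begin{equation}\label{fold}
g'(t)^2\ge(8-O(\delta))(\max g-g(t)).
\end{equation}
For a vector $v$ at a point with $|x|<1$ define
\[
N(v)=\frac{|\xi|}{\sqrt{1-x^2}}.
\]
We say that $v$ is \emph{in the cone} if $|v|\le N(v)$. Admissible vectors are
in the cone.

\begin{lemma}\label{step}
Let $z\in D$ satisfy $|x|<1$ and $x_1<1$. Suppose that $v$ is tangent at $z$ to
a curve in $\Gamma$, or that $|x|\ge1/2$ and $v$ is in the cone. Then
$N(v_1)\ge1.9\,N(v)$ and $|\eta_1|\le2\delta N(v)$. In particular, $v_1$ is in
the cone.
\end{lemma}
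\begin{proof}
The bound on $\eta_1$ is clear. By \eqref{edge}, the bound on $N(v_1)$ follows
from
\[
\xi_1^2\ge(8-O(\delta))(1-x_1)\xi^2 .
\]
In the first case this is a consequence of \eqref{fold}. In the second case
\eqref{edge} gives
\begin{equation}\label{horizontal}
|\xi_1-F_x(z)\xi|\le\delta(1-|x|)N(v)\le\delta\sqrt{1-|x|}\,|\xi|.
\end{equation}
Thus $\xi_1=(-4x+O(\delta))\xi$, while $1-x_1=2x^2+O(\delta)$.
\end{proof}

\subsection{Inducing}\label{s:ind}
Each curve in $\Gamma$ meets $\{F<1\}$ in two arcs, one attached to each
vertical side of $\Theta$. The arc in (R3) separates these sides. So
$\Theta\cap\{F<1\}$ has two components, $\Theta^-$ on the left and $\Theta^+$ on
the right. For $z\in\Theta^\pm$ we have $x_1\in[1/2,1)$ and $x_2\in(-1,1/2]$.
Also, $x_j\in(-1,-1/2]$ implies $x_{j+1}\le1/2$ and $1+x_{j+1}\ge2(1+x_j)$. By
(R1), the orbit of $z$ therefore stays in $R$ until it comes back to $\Theta$.

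A \emph{letter} is a pair $\alpha=(r,\pm)$ with an integer $r\ge2$. Put
$\tau(\alpha)=r$ and
\[
\omega_\alpha=\{z\in\Theta^\pm\colon x_j\le-1/2\text{ for }2\le j<r,\
x_r\ge-1/2\}.
\]
These sets cover $\Theta^-\cup\Theta^+$. They are compact, since $x_1=1$ forces
$x_r=-1$. For a finite, one-sided or two-sided sequence of letters $(\alpha_k)$
define $n_0=0$ and $n_{k+1}=n_k+\tau(\alpha_k)$. We say that $z$ \emph{follows}
the sequence if $z_{n_k}\in\omega_{\alpha_k}$ for every $k$. For a word
$w=\alpha_0\cdots\alpha_{m-1}$, let $\omega_w$ be the set of points that follow
it, and put $\tau(w)=n_m$. By induction, at most $2^n$ words have $\tau(w)=n$.
An infinite sequence followed by $z$ is an \emph{itinerary} of $z$. Two facts
are immediate from the preceding paragraph.
\begin{itemize}
\item[(I1)] Every orbit in $\Omega\setminus W^s(Q)$ enters $\Theta$, and each of
its points in $\Theta$ has an itinerary.
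\item[(I2)] If $z\notin W^s(P)$ has an itinerary, then the $n_k$ are its
successive times of visit to $\Theta$, so the itinerary is unique. If
$z\in W^s(P)$, then $\alpha_k=(2,+)$ for all large $k$.
\end{itemize}

\begin{lemma}\label{markov}
Let $\gamma\in\Gamma$. The sets $\gamma_w=\gamma\cap\omega_w$ with $\tau(w)=n$
are compact arcs with disjoint interiors, and $f^n\gamma_w\in\Gamma$. If $v$ is
tangent to $\gamma_w$, then for $0\le j<n$,
\begin{equation}\label{expand}
N(v_{j+1})\ge1.9\,N(v_j),\qquad |v_j|\le\tfrac2{\sqrt3}\,1.9^{\,j-n}|\xi_n|.
\end{equation}
In particular $|v_n|=|\xi_n|\ge(3/2)^n|v|$, and $\gamma_w$ has length at most
$(2/3)^n$.
\end{lemma}
\begin{proof}
Consider first a letter $w=(n,\pm)$. Parametrize $\gamma\cap\Theta^\pm$ by its
abscissa $t$, and let $v=(1,\phi'(t))$. Lemma \ref{step} applies at times $0$
and $1$, and then for as long as $x_j\le-1/2$. It shows that
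$\xi_{j+1}=dx_{j+1}/dt$ does not vanish. By \eqref{normal}, $x_2$ maps
$\gamma\cap\Theta^\pm$ diffeomorphically onto $(-1,1/2]$. Likewise $x_3$ maps
the subarc on which $x_2\le-1/2$ onto $(-1,1/2]$, and so on. Hence $\gamma_w$ is
an arc, the arcs of different letters share at most an endpoint, and
$f^n\gamma_w\subset\Theta$ is a graph over $[-1/2,1/2]$. Lemma \ref{step} also
gives \eqref{expand}, because $|v_j|\le N(v_j)$ and
$N(v_n)\le\frac2{\sqrt3}|\xi_n|$, and it bounds the slope $\eta_n/\xi_n$ by
$O(\delta)$.

This slope is a Lipschitz function of $x_n$. Its derivative has modulus
$\Delta_n/|\xi_n|^3$ almost everywhere, where $\Delta_j=|\det(v_j,\dot v_j)|$
and the dot stands for $d/dt$. We have
$\dot v_{j+1}=Df\,\dot v_j+D^2f(v_j,v_j)$, and the derivatives of $G$ are
$O(\delta)$. Therefore
\[
\Delta_0\le1,\qquad\Delta_{j+1}\le O(\delta)(\Delta_j+|v_j|^3).
\]
By \eqref{expand}, $\Delta_n\le O(\delta)|\xi_n|^3$. So $f^n\gamma_w\in\Gamma$.

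For longer words, use induction on the number of letters. Lemma \ref{step} then
applies at every time $j<n$, and \eqref{expand} follows as before.
\end{proof}

It follows that $\gamma^u\cap\Omega\cap W^s(Q)$ is countable. Indeed, after
following a possibly empty word, each of its points lands on $\{F=1\}$, and a
curve in $\Gamma$ meets this set at most twice.

\subsection{Symbolic dynamics}
We next compare the branches of the return map on two different curves.

\begin{lemma}\label{curves}
Let $\alpha=(r,\pm)$ and $\gamma,\gamma'\in\Gamma$. If $z\in\gamma_\alpha$ and
$z'\in\gamma'_\alpha$ satisfy $x_r=x'_r$, then
\[
|x-x'|\le5^r\|\gamma-\gamma'\|,\qquad|y_r-y'_r|\le2^{-r}\|\gamma-\gamma'\|.
\]
\end{lemma}
\begin{proof}
By continuity we may assume $|x_r|<1/2$. Let $\phi_s$, $0\le s\le1$, be the
linear interpolation between the two graphs, and put
$(X,Y)(s,t)=f^r(t,\phi_s(t))$. By Lemma \ref{markov}, there is a unique $t=t(s)$
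with $(t,\phi_s(t))\in\omega_\alpha$ and $X=x_r$, and there $|X_t|\ge1$. Since
$|x_r|<1/2$, we have $|t|<1/2$ and the inequalities defining $\omega_\alpha$ are
strict. By the implicit function theorem $t(s)$ is $C^1$, with
\[
\frac{dt}{ds}=-\frac{X_s}{X_t},\qquad
\frac{d}{ds}Y(s,t(s))=\frac{X_tY_s-X_sY_t}{X_t}
=\frac{\det Df^r\cdot(\phi_1-\phi_0)(t)}{X_t}.
\]
It remains to use $|X_s|\le5^r\|\gamma-\gamma'\|$ and $|\det Df^r|\le2^{-r}$.
\end{proof}

Iterating the second inequality, we get for every word $w$
\begin{equation}\label{contract}
\|f^{\tau(w)}\gamma_w-f^{\tau(w)}\gamma'_w\|\le2^{-\tau(w)}.
\end{equation}

\begin{lemma}\label{code}
Each two-sided sequence of letters is followed by exactly one point $z$, which
depends continuously on the sequence. This point lies in $\Omega$, and $E^u_z$
is spanned by an admissible vector.
\end{lemma}
\begin{proof}
Put $u_k=\alpha_{-k}\cdots\alpha_{-1}$. The compact sets
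$K_k=f^{\tau(u_k)}\omega_{u_k}$ decrease, and $K_k$ is the union of the curves
$f^{\tau(u_k)}\gamma_{u_k}$, $\gamma\in\Gamma$. By \eqref{contract} and the
compactness of $\Gamma$, these curves converge in $C^1$ to a single curve
$\bigcap_kK_k\in\Gamma$. Passing to the limit in \eqref{expand}, we see that its
unit tangent vectors satisfy $|Df^{-j}v|\le2\cdot1.9^{-j}$ for all $j\geq0$. So
they span $E^u$. By Lemma \ref{markov}, the compact sets
$K_k\cap\omega_{\alpha_0\cdots\alpha_k}$ decrease to one point of this curve.
This gives existence, uniqueness and continuity. Finally $z\in\Omega$ by (R1).
\end{proof}

\subsection{Distortion}\label{s:dist}
The following bound is the only distortion estimate we need.

\begin{lemma}\label{dist}
Let $w=\alpha_0\cdots\alpha_{m-1}$, $n=\tau(w)$ and $M=\max_k\tau(\alpha_k)$.
For any admissible vectors $v,v'$ at any points $z,z'\in\omega_w$,
\[
\bigl|\log|v_n|-\log|v'_n|\bigr|\le CM.
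\]
\end{lemma}
\begin{proof}
At time $n_k$ the two vectors are tangent to curves in $\Gamma$ that are
$2^{-n_k}$-close, by \eqref{contract}. Put $e_k=|x_{n_k}-x'_{n_k}|$. Compare
$z_{n_k}$ and $z'_{n_k}$ with the point of $\omega_{\alpha_k}$ on the first
curve whose image under $f^{\tau(\alpha_k)}$ has abscissa $x'_{n_{k+1}}$. Lemmas
\ref{markov} and \ref{curves} give
\[
e_k\le(2/3)^{\tau(\alpha_k)}e_{k+1}+5^M2^{-n_k},\quad\text{whence}\quad
e_k\le(2/3)^{n-n_k}+2\cdot5^M2^{-n_k}.
\]
By Taylor's formula, two curves in $\Gamma$ at distance $d$ have slopes that
differ by $O(\sqrt d)$ at equal abscissas. Let $\rho_j$ be the distance between
$(z_j,\mathbb Rv_j)$ and $(z'_j,\mathbb Rv'_j)$ in $D\times\mathbb{RP}^1$, and
put $\theta=2^{-1/2}>2/3$. We have shown that
$\rho_{n_k}\le C5^M(\theta^{n_k}+\theta^{n-n_k})$.

As $f$ is a $C^2$ diffeomorphism, its action on $D\times\mathbb{RP}^1$ is
Lipschitz. Each $j<n$ comes at most $M$ steps after some $n_k$, so
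\[
\rho_j\le e^{CM}(\theta^j+\theta^{n-j}).
\]
The function $(z,\mathbb Rv)\mapsto\log(|D_zfv|/|v|)$ is bounded and Lipschitz.
Hence the difference to be estimated is at most
$C\sum_{j<n}\min\{1,e^{CM}(\theta^j+\theta^{n-j})\}$. Bound the terms by $1$
when $\min\{j,n-j\}\le CM/|\log\theta|$, and sum two geometric series for the
remaining terms.
\end{proof}

\subsection{Passages near the saddle $Q$}
A long letter keeps the orbit near $Q$ for most of its duration. This has the
following consequences.

\begin{lemma}\label{passage}
Let $v$ be admissible at $z\in\omega_{(r,\pm)}$, and put $i=\lceil r/2\rceil$.
Then
\begin{itemize}
\item[(a)] $\log|v_r|=r\chi+\log|\xi_1|+O(1)$;
\item[(b)] $|v_r|\le\frac23e^{r\chi}$;
\item[(c)] $\log|v_r|-\log|v_i|=(r-i)\chi+O(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $d_j=|z_j-Q|\le2$, and let $2\le j<r$. If $d_j=1+x_j$, then
$d_{j+1}\ge2d_j$. Otherwise $d_j=|G(z_{j-1})-G(Q)|\le2\delta d_{j-1}$. In both
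cases $d_j\le\frac12\max\{d_{j-1},d_{j+1}\}$. Iterating this inequality gives
\[
d_j\le2\cdot2^{-\min\{j-1,\,r-j\}}\qquad(1\le j\le r).
\]
For $1\le j<r$ put $c_j=\log|\xi_{j+1}/\xi_j|-\chi$. By \eqref{horizontal},
\[
1\le|\xi_{j+1}/\xi_j|\le4+2\delta,\qquad|c_j|=O(\sqrt{d_j}),\qquad
c_j\le O(\delta).
\]
Thus $\sum|c_j|=O(1)$, which proves (a). The geometric mean of the last two
bounds gives $\sum c_j\le O(\sqrt\delta)\sum d_j^{1/4}=O(\sqrt\delta)$. Since
$|\xi_1|\le2+2\delta=(\frac12+O(\delta))e^\chi$, this proves (b).

For (c) it now suffices to show $|v_i|=|\xi_i|$. We have
$|\eta_{j+1}|\le2\delta|v_j|$, and $|\xi_j|$ is nondecreasing for $1\le j\le r$.
By induction, $|\eta_j|\le\max\{|\xi_j|,(2\delta)^j\}$ for these $j$. Finally
$|\xi_i|\ge5^{i-r}|\xi_r|\ge5^{-i}\ge(2\delta)^i$.
\end{proof}

\subsection{Words with a prescribed exponent}
For $\beta\in\mathbb R$ and $\varepsilon>0$, let $W_n(\beta,\varepsilon)$ be the
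set of words $w$ with $\tau(w)=n$ such that
\[
\bigl|\log|v_n|-n\beta\bigr|<n\varepsilon\quad
\text{for every admissible $v$ at every point of $\omega_w$.}
\]
By Lemma \ref{markov}, $v_n/|v_n|$ is again admissible. So these estimates add
up when words are concatenated. With $\log0=-\infty$, define
\[
s_\varepsilon(\beta)=\sup_{n\ge2}\frac1n\log\#W_n(\beta,\varepsilon),\qquad
s(\beta)=\lim_{\varepsilon\to0}s_\varepsilon(\beta)\in\{-\infty\}\cup[0,\log2].
\]

\begin{lemma}\label{concave}
The function $s$ is upper semi-continuous and concave.
\end{lemma}
\begin{proof}
If $|\beta'-\beta|<\varepsilon$, then
$W_n(\beta',\varepsilon)\subset W_n(\beta,2\varepsilon)$. This proves the first
claim. For the second, let $0<p<1$ and suppose that $W_n(\beta,\varepsilon)$ and
$W_{n'}(\beta',\varepsilon)$ are nonempty. Concatenate $k$ words of the first
set and then $k'$ words of the second. The resulting words are distinct. If
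$kn/(kn+k'n')$ is close to $p$, they belong to
$W_{kn+k'n'}(p\beta+(1-p)\beta',2\varepsilon)$. Letting this ratio tend to $p$,
we obtain
\[
s_{2\varepsilon}(p\beta+(1-p)\beta')\ge\frac pn\log\#W_n(\beta,\varepsilon)
+\frac{1-p}{n'}\log\#W_{n'}(\beta',\varepsilon).
\]
Take the supremum over $n,n'$ and let $\varepsilon\to0$.
\end{proof}

The next lemma is the key point: the existence of an exponent along one orbit
controls all orbits with the same initial words.

\begin{lemma}\label{prefix}
Let $z$ have an itinerary $\alpha_0\alpha_1\cdots$, let $v$ be admissible at
$z$, and suppose that $\frac1n\log|v_n|\to\beta$. Then $\beta\le\chi$, and:
\begin{itemize}
\item[(a)] if $\beta=\chi$, then $k/n_k\to0$;
\item[(b)] if $\beta<\chi$ and $\varepsilon>0$, then
$\alpha_0\cdots\alpha_{k-1}\in W_{n_k}(\beta,\varepsilon)$ for all large $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma \ref{passage}(b) gives $\log|v_{n_k}|\le n_k\chi-k\log(3/2)$. This proves
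$\beta\le\chi$ and (a). Now apply Lemma \ref{passage}(c) to the letter
$\alpha_k$, and substitute $\log|v_j|=j\beta+o(j)$. The result is
\[
(\chi-\beta)\lfloor\tau(\alpha_k)/2\rfloor=o(n_{k+1}).
\]
If $\beta<\chi$, it follows that $\max_{j<k}\tau(\alpha_j)=o(n_k)$. Lemma
\ref{dist} then gives (b).
\end{proof}

\subsection{Words and invariant measures}
We identify $s$ with the entropy spectrum of measures. Here
$\sup\emptyset=-\infty$.

\begin{prop}\label{entropy}
For every $\beta\in\mathbb R$,
\[
s(\beta)=\lim_{\varepsilon\to0}\sup\{h(\mu)\colon\mu\in\mathcal M(f),\
|\lambda^u(\mu)-\beta|<\varepsilon\}.
\]
In particular, $s(\beta)\ge0$ if and only if $\beta\in I$.
\end{prop}
\begin{proof}
\emph{Step 1 (From words to measures).} Let
$W=W_n(\beta,\varepsilon)\ne\emptyset$. Lemma \ref{code} gives a continuous map
$W^{\mathbb Z}\to\Omega$ that carries the shift to $f^n$. Let $\nu$ be the image
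of the uniform Bernoulli measure. By (I2), the map is injective outside the set
of sequences that end in $(2,+)(2,+)\cdots$, and this set is null if $\#W\ge2$.
So the entropy of $(f^n,\nu)$ is $\log\#W$, as it also is when $\#W=1$. The
invariant measure $\mu=\frac1n\sum_{j<n}f^j_*\nu$ has $h(\mu)=\frac1n\log\#W$.
Since $E^u$ is spanned by an admissible vector $\nu$-almost everywhere,
$|\lambda^u(\mu)-\beta|<\varepsilon$. This proves the inequality $\le$.

\smallskip
\emph{Step 2 (From measures to words).} As $s$ is upper semi-continuous, it
remains to prove
\begin{equation}\label{hs}
h(\mu)\le s(\lambda^u(\mu))\quad\text{for all }\mu\in\mathcal M(f).
\end{equation}
By the ergodic decomposition, the concavity of $s$ and Jensen's inequality, we
may assume that $\mu$ is ergodic.

Suppose $\mu=\delta_Q$. The two compact sets $f^2\omega_{(2,\pm)}$ are disjoint,
so one of them, say $f^2\omega_\alpha$, misses $\zeta_0$. The curves in $\Gamma$
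that it contains form a compact family on which $\max g>1$. By \eqref{fold},
$|\xi_1|$ is bounded away from zero for their unit tangent vectors at points of
$\Theta^+$. By Lemma \ref{passage}(a), the word consisting of $\alpha$ and
$(r,+)$ belongs to $W_{r+2}(\chi,\varepsilon)$ for large $r$. Hence
$s(\chi)\ge0=h(\delta_Q)$.

Suppose $\mu\ne\delta_Q$, and put $\beta=\lambda^u(\mu)$. Then $\mu(W^s(Q))=0$,
and $\mu(\Theta)>0$ by (I1). Either $\mu=\delta_P$ or $\mu(W^s(P))=0$. In both
cases, by the ergodic theorem, almost every $z\in\Theta$ satisfies
$\lambda^u(z)=\beta$ and has a two-sided itinerary with $\lim k/n_k>0$. By
Lemmas \ref{code} and \ref{prefix}, we have $\beta<\chi$, and all long initial
words $w$ of this itinerary belong to $W_{\tau(w)}(\beta,\varepsilon)$. In
particular $s(\beta)\geq0$, which settles the case $\mu=\delta_P$.

In the remaining case, consider the partition of $\Omega$ into the parts in
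$\Theta^-$, in $\Theta^+$, and elsewhere. By (I2), the two-sided name of a
typical point determines its itinerary, and hence the point by Lemma \ref{code}.
So the partition is a generator. Off $W^s(P)$, the points of $\omega_w$ share
their name of length $\tau(w)$. By the Shannon--McMillan--Breiman theorem, the
long initial words of almost every $z\in\Theta$ therefore also satisfy
$\mu(\omega_w)\le e^{-\tau(w)(h(\mu)-\varepsilon)}$. As $\mu(\Theta)>0$, the
Borel--Cantelli lemma forces
\[
\sum_n\#W_n(\beta,\varepsilon)\,e^{-n(h(\mu)-\varepsilon)}=\infty.
\]
Thus $s_\varepsilon(\beta)\ge h(\mu)-\varepsilon$, and \eqref{hs} follows.
\end{proof}

\subsection{Construction of points with prescribed exponents}\label{s:moran}
One construction provides the lower bounds in both Theorem B and Theorem D.

\begin{lemma}\label{moran}
Let $\beta\le\beta'$ belong to $I$. The set of $z\in\Omega^u$ with
$\underline\lambda^u(z)=\beta$ and $\bar\lambda^u(z)=\beta'$ is nonempty, and
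its dimension is at least $d=\min\{s(\beta)/\beta,\,s(\beta')/\beta'\}$.
\end{lemma}
\begin{proof}
Put $\beta_i=\beta$ for odd $i$ and $\beta_i=\beta'$ for even $i$. Since
$s\geq0$ on $I$, we can choose $m_i$ such that $V_i=W_{m_i}(\beta_i,1/i)$
satisfies $\log\#V_i\ge m_i(d\beta_i-1/i)$. Choose integers
$\kappa_i\ge i(m_{i+1}+\sum_{j<i}\kappa_jm_j)$. Let $i(1)\le i(2)\le\cdots$ be
the sequence in which each $i$ occurs $\kappa_i$ times, and put
\[
\ell_k=\sum_{j\le k}m_{i(j)},\qquad T_k=\sum_{j\le k}m_{i(j)}\beta_{i(j)},
\qquad E_k=\sum_{j\le k}\frac{m_{i(j)}}{i(j)}.
\]
Then $\ell_{k+1}/\ell_k\to1$ and $E_k=o(\ell_k)$, and $T_k/\ell_k$ has lower
limit $\beta$ and upper limit $\beta'$.

Each element of $\prod_jV_{i(j)}$ gives an itinerary that is followed by exactly
one point of $\gamma^u$. Let $Z$ be the set of these points, and $\nu$ the image
on $Z$ of the product of the uniform distributions. By (R1) and (R4),
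$Z\subset\Omega^u$. For $w\in V_{i(1)}\cdots V_{i(k)}$, the unit tangent vectors
of $\gamma^u_w$ satisfy $\bigl|\log|v_{\ell_k}|-T_k\bigr|\le E_k$. Since
$\log J^u$ is bounded, all points of $Z$ have the required exponents.

These arcs $\gamma^u_w$ have disjoint interiors and length at least
$\rho_k=e^{-T_k-E_k}$. The numbers $\rho_k$ decrease to $0$, and
$\log\rho_{k+1}/\log\rho_k\to1$. An arc $A$ of length
$\rho\in[\rho_{k+1},\rho_k)$ meets at most two of these arcs, so
\[
\nu(A)\le2\prod_{j\le k}(\#V_{i(j)})^{-1}\le2e^{-dT_k+E_k}=\rho^{\,d-o(1)}.
\]
The mass distribution principle gives $\dim_H^uZ\ge d$.
\end{proof}

\section{Proofs of the theorems}

Exponents are constant along orbits, and $f$ preserves $\dim_H^u$. By
Sect.\ref{s:rect} and Sect.\ref{s:ind}, $\Omega^u(\beta)$ is the union of a
countable subset of $W^s(Q)$ and the iterates of
\[
Y(\beta)=(\Omega^u(\beta)\cap\gamma^u)\setminus W^s(Q).
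\]
Points of $Y(\beta)$ have itineraries by (I1), and there $E^u$ is tangent to
$\gamma^u\in\Gamma$. So Lemma \ref{prefix} applies to them.

\subsection{Domain of the Lyapunov spectrum}
\begin{proof}[Proof of Theorem A]
The level set of $\lambda^u(\zeta_0)$ contains $\zeta_0$, and that of any
$\beta\in I$ is nonempty by Lemma \ref{moran}. Conversely, let
$z\in\Omega^u(\beta)$. If $z\notin W^s(Q)$, then $Y(\beta)\ne\emptyset$, and
Lemma \ref{prefix} gives $\beta=\chi$ or $s(\beta)\ge0$. In both cases
$\beta\in I$, by Proposition \ref{entropy}.

If $z\in W^s(Q)$, then its orbit converges to $Q$ along $x=-1$, where $Df$ is
triangular. If $E^u_z$ is transverse to $W^s(Q)$, then
$\beta=\log F_x(Q)=\chi\in I$. If it is tangent, then
$\beta=\log|G_y(Q)|=\lambda^u(\zeta_0)$.
\end{proof}

\subsection{Formula for the Lyapunov spectrum}
\begin{proof}[Proof of Theorem B]
Let $\beta\in I$. By Proposition \ref{entropy}, the assertion is that
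\begin{equation}\label{formula}
L^u(\beta)=s(\beta)/\beta.
\end{equation}
Lemma \ref{moran} with $\beta'=\beta$ gives $L^u(\beta)\ge s(\beta)/\beta\ge0$.
For the upper bound we use the following fact. If the $p$-th powers of the
lengths of a family of arcs are summable, then the points that lie in infinitely
many of these arcs form a set of dimension at most $p$.

Suppose $\beta\ne\chi$, and let $0<\varepsilon<\beta$. By Lemma \ref{prefix},
each point of $Y(\beta)$ lies in infinitely many arcs $\gamma^u_w$ with
$w\in\bigcup_nW_n(\beta,\varepsilon)$. For each $n$ there are at most
$e^{ns_\varepsilon(\beta)}$ such arcs, each of length at most
$e^{-n(\beta-\varepsilon)}$. Hence
$L^u(\beta)\le s_\varepsilon(\beta)/(\beta-\varepsilon)$, and we let
$\varepsilon\to0$.

Suppose $\beta=\chi$, and let $p,K>0$. By Lemma \ref{prefix}(a), each point of
$Y(\chi)$ lies in infinitely many arcs $\gamma^u_w$ for which $\tau(w)$ is at
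least $K$ times the number of letters of $w$. Summing over all such words,
\[
\sum_w{\rm length}(\gamma^u_w)^{2p}\le\sum_w(2/3)^{2p\tau(w)}
\le\sum_{k\ge1}\Bigl((2/3)^{pK}\sum_{r\ge2}2\,(2/3)^{pr}\Bigr)^k.
\]
This is finite for large $K$. Hence $L^u(\chi)=0\le s(\chi)/\chi$.
\end{proof}

\noindent{\it Remark.}
Proposition \ref{entropy} gives $P(t)=\sup_\beta(s(\beta)-t\beta)$. By Lemma
\ref{concave} and Legendre duality, \eqref{formula} can be written as
$L^u(\beta)=\beta^{-1}\inf_t(P(t)+t\beta)$ for all $\beta\in I$. The proofs also
show that $\lambda^u_M=\chi$ and $L^u(\lambda^u_M)=0$. That $\delta_Q$ is the
only measure with maximal exponent was proved in \cite{Tak16}.

\subsection{Properties of the Lyapunov spectrum}
\begin{proof}[Proof of Theorem C]
A finite, concave, upper semi-continuous function on a compact interval is
continuous. So (a) follows from \eqref{formula} and Lemma \ref{concave}. Since
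$P(t^u)=0$, every measure satisfies $h\le t^u\lambda^u$, with equality for
$\mu_{t^u}$. Theorem B gives $L^u\le t^u=L^u(\beta_*)$. Thus $s$ is concave,
nonnegative on $I$ and positive at $\beta_*$, which implies (c).

To finish (d), we replace $\log J^u$ by a lower semi-continuous function. Let
$U$ be the set of $z\in\Omega$ such that $|x|<1$, $|x_1|<1$ and $E^u_z$ is not
vertical. It is open in $\Omega$ by (T1). With $v$ spanning $E^u_z$, put
\[
\varphi(z)=\log\max\{1.9,\,N(v_1)/N(v)\}\ \text{ on }U,\qquad
\varphi=\log1.9\ \text{ on }\Omega\setminus U.
\]
Then $\varphi$ is positive and lower semi-continuous. Let $\mu\ne\delta_Q$ be
ergodic. For almost every $z\in\Theta$, Lemma \ref{code} and \eqref{expand} give
$\sum_{j<n_k}\varphi(z_j)=\log(|v_{n_k}|/|v|)+O(1)$, and so
$\int\varphi\,d\mu=\lambda^u(\mu)$. Now write an arbitrary invariant measure as
$\mu=u\delta_Q+(1-u)\nu$ with $\nu\in\mathcal M(f)$ and $\nu\{Q\}=0$. The
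ergodic decomposition gives
\[
\int\varphi\,d\mu=u\log1.9+(1-u)\lambda^u(\nu)\le\lambda^u(\mu).
\]

Suppose that $L^u(\beta)=t^u$. By Theorem B there are measures $\mu_n$ with
$\lambda^u(\mu_n)\to\beta$ and $h(\mu_n)\to t^u\beta$. We may assume that they
converge to some $\mu=u\delta_Q+(1-u)\nu$. By the semi-continuity of $h$ and of
$\varphi$,
\[
\beta\le\frac{(1-u)h(\nu)}{t^u}\le(1-u)\lambda^u(\nu)\le\int\varphi\,d\mu
\le\liminf_{n\to\infty}\int\varphi\,d\mu_n\le\beta.
\]
Equality holds throughout. Hence $u=0$, $\lambda^u(\nu)=\beta$ and
$h(\nu)=t^u\lambda^u(\nu)$. By (T2), $\nu=\mu_{t^u}$ and $\beta=\beta_*$. This
proves (d).

For (b), let $\beta'$ lie strictly between $\beta\in I$ and $\beta_*$. By (d),
$c=L^u(\beta)<t^u$. The concave function $t\mapsto s(t)-ct$ vanishes at $\beta$
and is positive at $\beta_*$. So it is positive at $\beta'$, which means
$L^u(\beta')>L^u(\beta)$.
\end{proof}

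\subsection{Dimension of the irregular set}
\begin{proof}[Proof of Theorem D]
The interval $I$ is nondegenerate, because $\lambda^u(\delta_P)<\chi$. For
$\beta<\beta'$ in $I$, Lemma \ref{moran} and \eqref{formula} give
$\dim_H^u\hat\Omega^u\ge\min\{L^u(\beta),L^u(\beta')\}$. Let $\beta$ and
$\beta'$ tend to $\beta_*$. Theorem C gives $\dim_H^u\hat\Omega^u\ge t^u$, and
(T3) gives the reverse inequality.
\end{proof}

\end{document}
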